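\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\bfi{\mathbf{i}}
\def\bfx{\mathbf{x}}
\def\bfu{\mathbf{u}}
\def\cS{\mathcal{S}}

\begin{document}
\title{Covering $k$-uniform hypergraphs by few vertex-disjoint tight paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge 3$, we prove that an $n$-vertex $k$-uniform hypergraph of minimum codegree $n/3+o(n)$ can be partitioned into two tight paths. The constant $1/3$ is optimal in every uniformity. The case $k=3$ is a theorem of Han. We also prove that minimum codegree $n/k$ forces a partition into a bounded number of tight paths, and that minimum codegree $n/t$, where $t\le k/2$, forces a partition into $O(t\log k)$ tight paths. As a consequence, we determine the largest deficiency for tight Hamiltonicity up to an additive constant, for every uniformity and every minimum codegree.
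\end{abstract}

\maketitle

\section{Introduction}

Extending Dirac's theorem to $k$-uniform hypergraphs ($k$-graphs) has been a major theme in extremal combinatorics since the work of Katona and Kierstead~\cite{KK}. For a $(k-1)$-set $S$ in a $k$-graph $H$, let $N(S)$ be the set of vertices that form an edge with $S$. The \emph{minimum codegree} $\delta_{k-1}(H)$ is the least value of $|N(S)|$. A \emph{tight path} is a sequence of distinct vertices in which any $k$ consecutive vertices form an edge; sequences of fewer than $k$ vertices are allowed. A \emph{tight Hamilton cycle} is a cyclic ordering of $V(H)$ with the same property. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06,RRS08} proved that minimum codegree $n/2+o(n)$ forces a tight Hamilton cycle in an $n$-vertex $k$-graph, and the constant $1/2$ is optimal for every $k$.

Below this threshold, one may ask for the least number $p(H)$ of tight paths that partition $V(H)$. Han~\cite{Han} proved that $p(H)\le2$ for $3$-graphs of minimum codegree $n/3+o(n)$. We are not aware of a corresponding result for any $k\ge4$.

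\subsection{Main results}
The \emph{tight components} of $H$ are the classes of the equivalence relation on edges generated by sharing $k-1$ vertices. Each tight path lies in one of them. Han's theorem rests on Mycroft's observation that a $3$-graph of minimum codegree $n/3$ has at most two tight components (see~\cite{GHM}). For $k\ge4$ this fails even at codegree $n/2-O(1)$, where there may be more than $k/2$ components. Our main result is that two paths suffice nevertheless, at a threshold that does not depend on $k$.

\begin{theorem}\label{thm:two}
For all $k\ge3$ and $\alpha>0$ there is $n_0$ such that every $k$-graph $H$ on $n\ge n_0$ vertices with $\delta_{k-1}(H)\ge n/3+\alpha n$ satisfies $p(H)\le2$.
\end{theorem}

For $k\ge4$, the number of paths stays bounded well below $n/3$.

\begin{theorem}\label{thm:bounded}
For every $k\ge3$ there is $C_k$ such that every $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge n/k$ satisfies $p(H)\le C_k$.
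\end{theorem}

\begin{theorem}\label{thm:few}
There is an absolute constant $C$ such that, for all integers $2\le t<k$ and all sufficiently large $n$, every $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge n/t$ satisfies
\[
p(H)\le C\,\frac{k}{k-t}\,t\log k.
\]
\end{theorem}

Two standard constructions give lower bounds. First, partition the vertices into sets $V_i$, $i\in\mathbb Z_t$, give the vertices of $V_i$ the label $i$, and take all $k$-sets whose labels sum to zero. The minimum codegree is at least $\min_i|V_i|-k$, and the vector $(|e\cap V_i|)_i$ is constant on each tight component. So if $t-1$ paths partition the vertices, then $(|V_i|)_i$ lies within a bounded distance of the span of $t-1$ such vectors. There are finitely many of these subspaces, and suitable sizes $|V_i|=n/t+O(1)$ avoid them all. Hence $t$ paths may be needed at codegree $n/t-O(1)$. Taking $t=2$ and $t=3$ shows that neither the number two nor the constant $1/3$ in Theorem~\ref{thm:two} can be lowered. The construction also shows that Theorem~\ref{thm:few} is sharp up to a factor $O(\log k)$ for $t\le k/2$.

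Second, take all $k$-sets that meet a fixed set of $d\le n-k+1$ vertices. The minimum codegree is $d$, and a path that uses $j$ of these vertices has at most $(j+1)(k-1)$ others. Thus $p(H)\ge(n-kd)/(k-1)$, and the codegree in Theorem~\ref{thm:bounded} is optimal up to an additive constant.

Following Nenadov, Sudakov and Wagner~\cite{NSW}, the \emph{deficiency} of $H$ is the least number of new vertices that must be added, together with all $k$-sets meeting them, to create a tight Hamilton cycle. It equals $p(H)$ unless $H$ is already Hamiltonian. Han~\cite{Han} asked for its largest value among $3$-graphs of given minimum codegree. His reduction to path covers now gives the answer in all uniformities, up to an additive constant.

\begin{corollary}
Let $k\ge3$ and $0\le d\le n-k+1$. The largest deficiency of an $n$-vertex $k$-graph of minimum codegree at least $d$ is
\[
\max\Bigl\{0,\frac{n-kd}{k-1}\Bigr\}+O_k(1).
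\]
For fixed $\alpha>0$ and large $n$, it equals $2$ whenever $1/3+\alpha\le d/n\le1/2-\alpha$.
\end{corollary}

Indeed, if $d<n/k$, then adding $r=\lceil(n-kd)/(k-1)\rceil$ vertices raises the codegree to at least $(n+r)/k$, and Theorem~\ref{thm:bounded} applies. The remaining assertions follow from the theorems and constructions above.

We believe that the first construction is always asymptotically extremal. The case $t=1$ of the following conjecture is given by~\cite{RRS08}, and $t=2$ is Theorem~\ref{thm:two}. We have not proved it for $t\ge3$.

\begin{conjecture}
Let $1\le t<k$ and $\alpha>0$. If $n$ is large and $H$ is an $n$-vertex $k$-graph with $\delta_{k-1}(H)\ge n/(t+1)+\alpha n$, then $p(H)\le t$.
\end{conjecture}

\subsection{Proof ideas}
As in~\cite{ABCM,LS}, we obtain long paths from fractional matchings in tight components. The main new task is to choose the components.

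\subsubsection{Choosing the components}
Colour each $(k-1)$-set by the tight component of the edges containing it, as in~\cite{DHLNZ,GHM,MR}. Above codegree $n/3$ we show that the colours form a \emph{tree}. By linear programming duality, a family of colours carries an almost perfect fractional matching if it meets each member of a certain family of subtrees. Any two of these subtrees are at distance at most one, so the Helly property selects two colours. For smaller codegrees we use a greedy packing instead. Its error is corrected within the components through one $(k-2)$-set, apart from $O(t)$ linear constraints, which are handled by Carath\'eodory's theorem.

\subsubsection{Absorption}
We use the absorbing method of~\cite{RRS06} in its lattice-based form~\cite{Han17}. Our absorbers are $k$-uniform versions of those in~\cite{Han}. The last edges of the two paths are used to meet the divisibility conditions.

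\subsubsection{Connection}
We split the ordered edges into boundedly many robustly connected parts, in the spirit of~\cite{KLOS}, and compare these with the tight components of a small random subgraph, in the spirit of~\cite{Lang}. We work with \emph{chains}, which yield a tight path under every ordering of the $k$ coordinates. This avoids the need to reorder the ends of paths, and the weak regularity lemma suffices.

Section~\ref{sec:setup} introduces chains and robust components, and Section~\ref{sec:abs} contains the absorbing lemma. In Section~\ref{sec:proofs} we state the remaining lemmas and deduce the theorems. The components are chosen in Section~\ref{sec:frac}. Sections~\ref{sec:conn}, \ref{sec:cover} and~\ref{sec:ext} treat connection, path covers and the extremal case of Theorem~\ref{thm:bounded}.

\section{Chains and robust components}\label{sec:setup}

Fix $k\ge3$ and $\delta>0$. From now on $H$ runs through a sequence of $k$-graphs with vertex set $V$, $|V|=n\to\infty$, and $\delta_{k-1}(H)\ge\delta n$. Each theorem is proved by considering a sequence of counterexamples, so we may pass to subsequences freely. Sets may depend on $n$, constants may not, and $n$ is always large in terms of the constants. We write $a\ll b$ when the constant $a$ is chosen sufficiently small in terms of $b$. For concentration inequalities we refer to~\cite{JLR}.

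A family of $j$-tuples or $j$-sets of vertices is \emph{dense} if it has $\Omega(n^j)$ members, and \emph{negligible} if it has $o(n^j)$ members. An \emph{$r$-box} is a product $A_1\times\dots\times A_j$ of disjoint $r$-sets. By supersaturation (see~\cite{Erdos}), any $\e n^j$ tuples in $V^j$ contain at least $cn^{rj}$ $r$-boxes, where $c=c(\e,j,r)>0$.

Let $E\subseteq V^k$ be the set of ordered edges of $H$. Disjoint $e,f\in E$ are \emph{adjacent} if $\{e_1,f_1\}\times\dots\times\{e_k,f_k\}\subseteq E$. A \emph{chain} is a sequence of pairwise disjoint ordered edges in which consecutive ones are adjacent. Its first and last edges are its \emph{ends}. We use two simple facts.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} A chain yields a tight path on its vertex set, even after any subset $T$ of its last edge is deleted.
\item\label{C2} For every $\e>0$ there is $\theta>0$ such that any $\e n^k$ ordered edges contain a nonempty subfamily of minimum degree at least $\theta n^k$ under adjacency, and a chain with at least $\theta n$ edges.
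\end{enumerate}
For~\ref{C1}, apply one permutation to the coordinates of all edges so that $T$ comes last, and concatenate. For~\ref{C2}, supersaturation gives $\Omega(n^{2k})$ adjacent pairs. Pass to a subgraph of large minimum degree and build the chain greedily.

A \emph{switch} is a pair of ordered edges that differ in exactly one coordinate. A set $D\subseteq E$ is \emph{closed} if there are $o(n^{k+1})$ switches between $D$ and $E\setminus D$.

\begin{proposition}
Every dense closed set $D$ has at least $(\delta^k-o(1))n^k$ members.
\end{proposition}

\begin{proof}
Take a uniformly random member of $E$. For $j=1,\dots,k$ in turn, replace its $j$th entry by a uniformly random vertex of $N(S)$, where $S$ consists of the other current entries. Each step preserves the uniform distribution, so it leaves $D$ with probability $o(1)$. As $D$ is dense, there is a starting edge from which the process ends in $D$ with probability $1-o(1)$. From a fixed start, each outcome has probability at most $(\delta n)^{-k}$.
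\end{proof}

So there is a largest $M$ such that, on some subsequence, $E$ has a partition into dense closed sets $D_1,\dots,D_M$. We fix such a subsequence and call the $D_i$ the \emph{robust components}. By maximality,
\begin{equation}\label{eq:max}
\text{on no subsequence can some $D_i$ be partitioned into two dense closed sets.}
\end{equation}
Let $H_i$ consist of the edges of $H$ that have an ordering in $D_i$, and put $H_I=\bigcup_{i\in I}H_i$. A member of $D_i$ is \emph{$\theta$-good} if it is adjacent to at least $\theta n^k$ members of $D_i$. By~\ref{C2}, if $\theta\ll\e$, then all but $\e n^k$ ordered edges are $\theta$-good. The next lemma is proved in Section~\ref{sec:conn}.

\begin{lemma}[Connecting Lemma]\label{lem:conn}
Let $E_0\subseteq E$ be negligible.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every $\theta>0$ there are $\zeta>0$ and $\ell_0$ such that the following holds. If $e,f\in D_i$ are disjoint and $\theta$-good and $Z\subseteq V$ has size at most $\zeta n$, then there is a chain from $e$ to $f$ with at most $\ell_0$ inner edges, all of which lie in $D_i\setminus E_0$ and avoid $Z$.
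\item There is a set $W$ of $o(n)$ vertices such that, for every fixed $\theta$, the inner edges in {\rm(i)} can be chosen inside $W$ whenever $|Z|=O(1)$.
\end{enumerate}
\end{lemma}

We call $W$ a \emph{reservoir}. Through it we can join, in any order, any bounded number of disjoint chains in $V\setminus W$ whose ends are $\theta$-good members of the same $D_i$.

Let $\cS_I$ be the family of $(k-1)$-sets that lie in at least $\delta n/2$ edges of $H_I$. We call $I\subseteq[M]$ \emph{spanning} if there is $\eta>0$ such that every vertex belongs to $N(S)$ for at least $\eta n^{k-1}$ sets $S\in\cS_I$. An \emph{$m$-sample} is the subgraph $G$ of $H$ induced on $m$ independent uniformly random vertices.

\begin{lemma}\label{lem:sample}
After passing to a subsequence, the following holds. If $1/m\ll\beta$, then with probability at least $1-\beta$ an $m$-sample $G$ satisfies:
\begin{enumerate}[label={\rm(\alph*)}]
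\item $G$ has $m$ vertices and $\delta_{k-1}(G)\ge(\delta-\beta)m$;
\item every tight component of $G$ is contained in some $H_i$;
\item for every $I$, if all edges of $G$ through some $(k-2)$-subset of $V(G)$ lie in $H_I$, then $I$ is spanning.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Chernoff's inequality. Since $D_i$ is closed, only $o(n^{k+1})$ pairs of edges $e\in H_i$, $f\notin H_i$ share $k-1$ vertices. With probability $1-o(1)$ the sample contains no such pair, which gives (b).

Call a $(k-2)$-set $R$ \emph{$I$-pure} if at most $\delta^2n^2/8$ edges through $R$ lie outside $H_I$. For such $R$, at most $\delta n/2$ vertices $u\notin R$ satisfy $R\cup\{u\}\notin\cS_I$. Hence for each $v\notin R$ there are at least $\delta n/2$ vertices $u$ with $R\cup\{u\}\in\cS_I$ and $v\in N(R\cup\{u\})$. So $I$ is spanning if the $I$-pure sets are dense. Pass to a subsequence on which, for each $I$, they are dense or negligible. With probability $1-o(1)$, the sample contains no $I$-pure set for any $I$ that is not spanning. Finally, given that a set $R$ in the sample is not $I$-pure, the other vertices complete it to an edge outside $H_I$ with probability $1-e^{-\Omega(m)}$. A union bound gives (c).
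\end{proof}

\section{Absorption}\label{sec:abs}

We begin with a standard consequence of expansion.

\begin{proposition}\label{prop:walk}
For all $\theta,\xi>0$ there are $c>0$ and $\ell_0$ such that the following holds. Let $\Gamma$ be a graph with at most $N$ vertices in which every partition into two parts of size at least $\theta N/2$ is crossed by at least $\xi N^2$ edges. Then any two vertices $u,v$ of degree at least $\theta N$ are joined, for some $1\le\ell\le\ell_0$, by at least $cN^\ell$ walks with $\ell$ inner vertices.
\end{proposition}

\begin{proof}
Let $X_1$ be the neighbourhood of $u$. Obtain $X_{j+1}$ from $X_j$ by adding all vertices with at least $\xi N/2$ neighbours in $X_j$. While at least $\theta N/2$ vertices lie outside $X_j$, at least $\xi N/2$ are added. So for some $j\le2/\xi+1$ the set $X_j$ contains $\theta N/2$ neighbours of $v$. By induction on $j$ and the pigeonhole principle, each vertex of $X_j$ is reached from $u$ by $\Omega(N^{\ell-1})$ walks of length $\ell$, for some $\ell\le j$. One more use of the pigeonhole principle completes the proof.
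\end{proof}

Given a partition $V=Q_1\cup\dots\cup Q_d$, the \emph{index vector} of $T\subseteq V$ is $\bfi(T)=(|T\cap Q_j|)_{j\in[d]}$.

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
Let $I$ be spanning. After passing to a subsequence, $V$ has a partition into classes $Q_1,\dots,Q_d$, each of size at least $(\delta-o(1))n$, with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item For each $i\in I$, all but $o(n^k)$ members of $D_i$ have the same index vector.
\item Let $I\subseteq J\subseteq[M]$, let $\gamma>0$, and let $W$ be a set of $o(n)$ vertices. Let $\mathcal X$ be a nonempty set of vectors, each of which is the index vector of a dense set of edges of $H_J$. Then there are $\theta,\gamma'>0$ and at most $|J|$ disjoint chains in $V\setminus W$, on at most $\gamma n$ vertices in total, each with $\theta$-good ends in some $D_j$, $j\in J$, such that the following holds. Suppose that $L$ is a set of at most $\gamma'n$ vertices outside the chains and $\bfi(L)$ is a nonnegative integer combination of vectors in $\mathcal X$. Then the chains can be replaced by disjoint chains with the same ends that cover exactly the old vertices and $L$.
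\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{The partition.}
Give a pair $uv$ the weight $|\{S\in\cS_I:u,v\in N(S)\}|$. Since $I$ is spanning, the total weight at every vertex is $\Omega(n^k)$. Call $Q\subseteq V$ \emph{isolated} if the weight between $Q$ and $V\setminus Q$ is $o(n^{k+1})$. If $Q$ is dense and isolated, then
\[
\sum_{S\in\cS_I}|N(S)\cap Q|=\Omega(n^k)\quad\text{and}\quad\sum_{S\in\cS_I}|N(S)\cap Q|\,|N(S)\setminus Q|=o(n^{k+1}).
\]
So $|N(S)\setminus Q|=o(n)$ for some $S$, and $|Q|\ge(\delta-o(1))n$. Choose a subsequence and a partition of $V$ into as many dense isolated classes as possible. Only $o(n)$ vertices send less than half of their weight into their own class. Move each of them to the class to which it sends most weight. Now every vertex sends weight $\Omega(n^k)$ into its own class, and the classes are still isolated.

Let $i\in I$. If $e\in D_i$ has a $(k-1)$-subset outside $\cS_I$, then at least $\delta n/2$ switches at $e$ leave $D_i$. Such $e$ are therefore negligible, and so only $o(n^{k+1})$ switches inside $D_i$ change the class of an entry. Thus the members of $D_i$ with any given sequence of classes form a closed set, and (i) follows from~\eqref{eq:max} on a subsequence.

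Choose $\theta_0>0$ so that every vertex forms pairs of weight at least $\theta_0n^{k-1}$ with at least $\theta_0n$ vertices of its class. By the maximality of the partition, there is $0<\xi\le\theta_0$ such that every partition of a class into two parts of size at least $\theta_0n/2$ is crossed by weight at least $2\xi n^{k+1}$. Call two vertices of one class \emph{exchangeable} if their pair has weight at least $\xi n^{k-1}$. Then Proposition~\ref{prop:walk}, with $N=n$, applies to the graph of exchangeable pairs in each class.

\textbf{The absorbers.}
Let $u,v$ be exchangeable. For some $i\in I$ and $h\in[k]$, there are $\Omega(n^k)$ members of $D_i$ that remain edges when their $h$th entry is replaced by $u$, and also when it is replaced by $v$. If $\theta$ is small, then half of them are $\theta$-good, and these contain $\Omega(n^{3k})$ $3$-boxes. Split such a box into disjoint ordered edges $f,g,f'$ and delete the $h$th entry of $g$. We call the result a \emph{$uv$-gadget}. It has $3k-1$ vertices, and it becomes a chain with ends $f,f'$ when the gap is filled with either $u$ or $v$. There are $\Omega(n^{3k-1})$ such gadgets.

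Now let $T$ be a $k$-set with $\bfi(T)\in\mathcal X$. Take a $3$-box of $\theta$-good members of some $D_j$, $j\in J$, with index vector $\bfi(T)$, and split it into $f,g,f'$. Both $(f,f')$ and $(f,g,f')$ are chains. Match the vertices of $T$ to those of $g$ within classes. If $v\in T$ is matched to $z\in g$, choose a walk $v=u_0,u_1,\dots,u_{\ell+1}=z$ of exchangeable pairs, and choose a $u_ru_{r+1}$-gadget for each $0\le r\le\ell$. Provided that no vertex is used twice, the chain $(f,f')$ and the gadgets filled with $u_{r+1}$ form a \emph{$T$-absorber}. To absorb $T$, fill each gadget with $u_r$ instead. This frees the vertices of $g$, which we insert between $f$ and $f'$. No chain changes its ends.

At each step of this construction, a positive proportion of all vertex tuples of the relevant length is available. Hence there are constants $b_0$ and $c>0$ such that every such $T$ has, for some $b\le b_0$, at least $cn^b$ absorbers on $b$ vertices that avoid $W$.

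\textbf{The selection.}
Let $\rho>0$ be small. For each $b\le b_0$ there are $O(n^b)$ absorbers on $b$ vertices avoiding $W$, and we select each independently with probability $\rho n^{1-b}$. By the inequalities of Chernoff and Markov, there is an outcome with $O(\rho n)$ absorbers and $O(\rho^2n)$ intersecting pairs, in which every $T$ has at least $c\rho n/2$ absorbers. Delete the intersecting pairs. Every $T$ keeps at least $\gamma'n$ absorbers, where $\gamma'=c\rho/4$. For each $j\in J$, use Lemma~\ref{lem:conn}(i) to join all selected chains with ends in $D_j$ into one chain. Only $O(\rho n)$ vertices are used altogether. Any set $L$ as in (ii) splits into $k$-sets with index vectors in $\mathcal X$, and these can be given distinct absorbers.
\end{proof}

\section{Proofs of Theorems~\ref{thm:two}, \ref{thm:bounded} and~\ref{thm:few}}\label{sec:proofs}

We first state four lemmas that are proved in later sections. A \emph{fractional matching} assigns nonnegative weights to the edges, with total at most $1$ at each vertex. Its \emph{size} is the sum of the weights, and it is \emph{perfect} if every vertex has total $1$. By duality, the largest size equals the least total weight of a \emph{fractional cover}, that is, a function from the vertices to $[0,1]$ with sum at least $1$ on each edge.

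\begin{lemma}[Two Components]\label{lem:two}
Let $1/m\ll\gamma\ll\alpha,1/k$, and let $G$ be an $m$-vertex $k$-graph with $\delta_{k-1}(G)\ge(1/3+\alpha)m$. Then $G$ has a tight component $C$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $C$ contains all edges through some $(k-2)$-set;
\item for every $U\subseteq V(G)$ with $|U|\ge(1-\gamma)m$, there is a tight component $C'$ of $G$ such that $(C\cup C')[U]$ has a fractional matching of size at least $|U|/k-k-1$.
\end{enumerate}
\end{lemma}

It is essential that $C$ does not depend on $U$, because the absorbers will be placed in $C$ before $U$ is known.

\begin{lemma}[Few Components]\label{lem:few}
Let $2\le\tau\le k-1/2$ and $1/m\ll1/k$. Every $m$-vertex $k$-graph $G$ with $\delta_{k-1}(G)\ge m/\tau$ has a perfect fractional matching supported on $O(\frac{k}{k-\tau}\,\tau\log k)$ tight components, where the implied constant is absolute.
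\end{lemma}

We say that a $k$-graph $F$ on $V$ \emph{$\e$-covers} $U\subseteq V$ if there is $\xi>0$ such that, after the deletion of any set of at most $\xi n^k$ edges, $F[U]$ has a fractional matching of size at least $(|U|-\e n)/k$. For a set of ordered edges this refers to the underlying $k$-graph.

\begin{lemma}[Path Cover Lemma]\label{lem:cover}
Let $\e>0$, and let $U\subseteq V$ with $|U|\ge n/2$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Suppose that each of $F_1,\dots,F_s$ is a subset of a robust component and that their union $\e$-covers $U$. Then for some $\theta>0$ there are $O(1)$ disjoint chains in $U$ that cover all but $2\e n$ vertices of $U$, each consisting of $\theta$-good members of a single $F_j$.
\item Let $1/m\ll\beta,\e$, and let $F$ be a $k$-graph on $V$. Suppose that, with probability at least $\beta$, the set $U'$ of vertices of an $m$-sample that lie in $U$ spans a fractional matching of $F$ of size at least $(|U'|-\e m/2)/k$. Then $F$ $\e$-covers $U$.
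\end{enumerate}
\end{lemma}

\begin{lemma}[Extremal Case]\label{lem:ext}
If $\delta_{k-1}(H)\ge n/k$ and some set of $(1-1/k-o(1))n$ vertices spans $o(n^k)$ edges, then $p(H)=O(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $\delta=1/3+\alpha$ and choose $\gamma\ll\alpha,1/k$. For each sample $G$ of minimum codegree at least $(1/3+\alpha/2)m$, fix a component $C(G)$ given by Lemma~\ref{lem:two} with parameters $\alpha/2$ and $4\gamma$.

\medskip\noindent\textbf{Build the absorbing chain.}
By Lemma~\ref{lem:sample}, for large $m$ and $n$ there is $i$ such that
\begin{equation}\label{eq:central}
\mathbb P\bigl(C(G)\text{ is defined and contained in }H_i\bigr)\ge1/(2M).
\end{equation}
By a diagonal argument, pass to a subsequence on which, for each $m$, this index is eventually independent of $n$. Fix an index $i$ that occurs for infinitely many $m$. Lemmas~\ref{lem:two}(i) and~\ref{lem:sample}(c) show that $\{i\}$ is spanning.

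Apply Lemma~\ref{lem:abs} with $I=\{i\}$. There are $d\le2$ classes. Let $\bfx$ be the index vector from part (i), and let $F_1$ be the set of members of $D_i$ with this index vector. Take a reservoir $W$ with $E_0=D_i\setminus F_1$. Part (ii), with $J=\{i\}$ and $\mathcal X=\{\bfx\}$, gives $\gamma'$ and an absorbing chain $P_0$ on at most $\gamma n$ vertices outside $W$. Put $V'=V\setminus V(P_0)$. Fix an edge $e\in F_1$ inside $V'\setminus W$ that is $\theta$-good for some constant $\theta>0$.

If $d=2$, denote the classes by $X$ and $Y$, write $\bfx=(a,k-a)$, and define
\[
\Delta(T)=k|T\cap X|-a|T|\qquad\text{for }T\subseteq V.
\]
Thus $\Delta(T)=0$ exactly when $\bfi(T)$ is a real multiple of $\bfx$, and $k$ divides $\Delta(f)$ for every edge $f$.

\begin{claim}\label{clm:cover}
Let $\e>0$ and $|U|\ge(1-3\gamma)n$. On a subsequence, there is a subset $F_2$ of a robust component such that $F_1\cup F_2$ $\e$-covers $U$. If $d=2$, then $1\le a\le k-1$, and we may require that $\Delta$ is positive on all of $F_2$ or negative on all of $F_2$.
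\end{claim}

\begin{proof}
Take a large $m$ for which~\eqref{eq:central} holds. With probability at least $1/(3M)$, the sample $G$ satisfies Lemma~\ref{lem:sample}(a) and (b), meets every class, and has at least $(1-4\gamma)m$ vertices in $U$, while every edge of $C=C(G)$ has an ordering in $F_1$. Consider such a sample, and let $C'$ be given by Lemma~\ref{lem:two}(ii) for $U\cap V(G)$.

Suppose that $d=2$. Every vertex of $G$ lies in an edge of $C$, so $1\le a\le k-1$. We show that $C$ contains all edges of $G$ with index vector $\bfx$. Let $R$ be a subset of an edge of $C$ with $\bfi(R)=(a-1,k-a-1)$. The link graph of $R$ in $G$ has minimum degree greater than $m/3$. A connected component of it that comes from $C$ is bipartite between $X$ and $Y$, and so has more than $2m/3$ vertices. Hence the link is connected, and all edges through $R$ lie in $C$. It follows that exchanging a vertex of $R$ for another vertex of the same class again gives a subset of an edge of $C$. Such exchanges reach every set in $G$ with index vector $\bfi(R)$, which proves the assertion.

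So if $d=2$ and $C'\ne C$, then $\Delta$ does not vanish on $C'$. It has constant sign there, since it changes by $0$ or $\pm k$ between edges sharing $k-1$ vertices. If $C'=C$, put $F_2=\emptyset$. Otherwise choose $j$ with $C'\subseteq H_j$, and let $F_2$ be $D_j$ if $d=1$, and the part of $D_j$ with the sign of $C'$ if $d=2$. There are at most $2M+1$ possibilities for $F_2$, so on a subsequence one of them occurs with probability at least $1/(9M^2)$. Now apply Lemma~\ref{lem:cover}(ii).
\end{proof}

If $d=1$, apply the claim and Lemma~\ref{lem:cover}(i) to $U=V'\setminus(W\cup e)$ with $\e=\gamma'/4$. Through $W$, join the chains in $F_1$, then $P_0$, then $e$ into one chain, and join the chains in $F_2$ into another. Add fewer than $k$ vertices of $e$ to the uncovered set to make its size divisible by $k$, and absorb this set into $P_0$. By~\ref{C1} we obtain $p(H)\le2$. So assume that $d=2$.

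\medskip\noindent\textbf{Cover almost all vertices.}
Exchanging $X$ and $Y$ reverses the sign of $\Delta$, so we may assume that $\Delta(V')\ge0$ and $\Delta(V')/n\to c\ge0$. Choose $\e\ll\rho\ll\gamma,\gamma'$, with $\rho\ll c$ if $c>0$. Set aside a set $Y_0$ of $\lfloor\rho n\rfloor$ vertices of $(Y\cap V')\setminus(W\cup e)$, and put $U_0=V'\setminus(W\cup e\cup Y_0)$.

\smallskip\noindent\textbf{Case 1.} $c>0$.
Apply Claim~\ref{clm:cover} and Lemma~\ref{lem:cover}(i) to $U_0$. Since $\Delta(U_0)\ge cn/2$, some of the resulting chains lie in $F_2$, and $\Delta$ is positive on $F_2$. Join the chains in $F_2$ through $W$ into a chain $P'$.

\smallskip\noindent\textbf{Case 2.} $c=0$.
Here $a/k=|X\cap V'|/|V'|+o(1)<2/3$, so $a\le k-2$. Thus $\Delta$ is positive on all edges with at least $k-1$ vertices in $X$. The density of these edges in $U_0$ is bounded below in terms of $k$ alone. By~\ref{C2} they contain a chain $P'$ with $\Delta(V(P'))=-\Delta(Y_0)+O(1)$, and it has at most $k\rho n$ vertices. Apply Claim~\ref{clm:cover} and Lemma~\ref{lem:cover}(i) to $U=U_0\setminus V(P')$. Since $\Delta(U)=o(n)$ and $\Delta$ has constant sign on $F_2$, the resulting chains in $F_2$ have at most $3k\e n$ vertices in total. Discard them.

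\smallskip
In both cases, join the chains in $F_1$, then $P_0$, then $e$ through $W$ into a chain $P$. All edges of $P$ outside $P_0$ lie in $F_1$. The set $L$ of vertices outside $P$ and $P'$ consists of $Y_0$ and at most $5k\e n$ other vertices. Therefore
\[
\Delta(L)<0\le\Delta(V')=\Delta(L)+\Delta(V(P')).
\]

\medskip\noindent\textbf{Absorb the leftover.}
As long as the last edge $e'$ of $P'$ satisfies $\Delta(L\cup e')<0$, move it from $P'$ to $L$. By the last display, this stops with an edge $e'$ such that $\Delta(L)<0\le\Delta(L)+\Delta(e')$. All but $O(1)$ edges of $P'$ have $\Delta\ge k$, so now $|L|\le3k\rho n$. There are reals $\lambda'\in(0,1]$ and $\lambda>0$ with $\bfi(L)+\lambda'\bfi(e')=\lambda\bfx$. Then
\[
\lceil\lambda\rceil\bfx-\bfi(L)=(\lceil\lambda\rceil-\lambda)\,\bfi(e)+\lambda'\,\bfi(e')
\]
is an integer vector lying coordinatewise between $0$ and $\bfi(e\cup e')$. So it equals $\bfi(T)$ for some $T\subseteq e\cup e'$. Delete $T$ from the last edges of $P$ and $P'$, and absorb $L\cup T$ into $P_0$. By~\ref{C1} we obtain two tight paths that partition $V$.
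\end{proof}

For the other two theorems we can afford additional paths for the absorption.

\begin{proposition}\label{prop:general}
Let $s\in\mathbb N$ and $0<\gamma\le\delta/2$. Suppose that for all $\e>0$ and all $U$ with $|U|\ge(1-\gamma)n$, every subsequence has a further subsequence on which some $H_K$ with $|K|\le s$ $\e$-covers $U$. Then $p(H)\le s+5/\delta$ on a subsequence.
\end{proposition}

\begin{proof}
Take a sample satisfying Lemma~\ref{lem:sample} with $\beta=\delta/2$. The link graph of a $(k-2)$-set in it has at most $2/\delta$ connected components, so there is a spanning set $I$ with $|I|\le2/\delta$. Lemma~\ref{lem:abs} gives $d\le1/\delta$ classes. Let $\bfu_1,\dots,\bfu_d$ be the unit vectors of $\mathbb R^d$. On a subsequence, for each $j\in[d]$ some robust component has a dense set of members with a common index vector of the form $\bfx_j=(k-1)\bfu_j+\bfu_{j'}$. The vectors $\bfx_j$ form a basis, since their matrix is strictly diagonally dominant.

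Obtain $J$ by adding the indices of these components to $I$. Take a reservoir $W$, and absorbing chains for $\mathcal X=\{\bfx_1,\dots,\bfx_d\}$ on at most $\gamma n/2$ vertices, with constant $\gamma'$. Let $\e\ll\rho\ll\gamma,\gamma'$, and set aside a further set $Y_0$ with $\bfi(Y_0)=\lfloor\rho n\rfloor\sum_j\bfx_j$. Apply Lemma~\ref{lem:cover}(i) to the remaining vertices and join the resulting chains through $W$ into at most $s$ chains. The uncovered set $L$ consists of $Y_0$ and at most $3\e n$ other vertices, so $\bfi(L)=\sum_j\lambda_j\bfx_j$ with all $\lambda_j>0$. Absorb a subset of $L$ with index vector $\sum_j\lfloor\lambda_j\rfloor\bfx_j$. Fewer than $kd$ vertices remain, and they can be split into at most $2d$ paths with fewer than $k$ vertices each. In total we use at most $s+|I|+3d$ paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $\delta=1/t$, $\tau=t+1/2$ and $\gamma\ll1/t$, and let $s$ be the bound from Lemma~\ref{lem:few}. Suppose that $|U|\ge(1-\gamma)n$ and $1/m\ll\e,\gamma,1/M,1/k$. With probability at least $1/2$, an $m$-sample satisfies Lemma~\ref{lem:sample}(b) and its restriction to $U$ has minimum codegree at least $m/\tau$. By Lemma~\ref{lem:few}, this restriction then has a perfect fractional matching in some $H_K$ with $|K|\le s$. On a subsequence, one set $K$ works with probability at least $2^{-M-1}$. By Lemma~\ref{lem:cover}(ii), $H_K$ $\e$-covers $U$, and Proposition~\ref{prop:general} applies.
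\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $\delta=1/k$ and suppose that $p(H)\to\infty$. By Lemma~\ref{lem:ext}, we may assume that for some $\kappa>0$ every set of at least $(1-1/k-\kappa)n$ vertices spans at least $\kappa n^k$ edges. Put $\gamma=\kappa/(2k)$. By Proposition~\ref{prop:general} with $s=M$, it suffices to show that $H$ $\e$-covers $U$ whenever $\e>0$ is small and $|U|\ge(1-\gamma)n$.

Let $\xi\ll\e,\kappa,1/k$, obtain $H'$ from $H[U]$ by deleting at most $\xi n^k$ edges, and let $g$ be a fractional cover of $H'$. Put $h=kg-1$, so that $h\ge-1$ and $h$ has nonnegative sum on each edge of $H'$. We must show that $\sum_{v\in U}h(v)\ge-\e n$. Let $T$ consist of the $\lfloor\e n\rfloor$ vertices with the smallest values of $h$, and put $b=-\max_Th$. We may assume that $b>0$. Some $(k-1)$-subset of $T$ has at least $(1/k-2\gamma)n$ neighbours in $H'$, and $h\ge(k-1)b$ at each of them. The vertices with $h<0$ are independent in $H'$, so there are fewer than $(1-1/k-\kappa)n$ of them. Hence
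\[
\sum_{v\in U}h(v)\ge(1/k-2\gamma)(k-1)bn-(1-1/k-\kappa)bn-|T|\ge-\e n.\qedhere
\]
\end{proof}

\section{Fractional matchings in few tight components}\label{sec:frac}

In this section $G$ is a single $m$-vertex $k$-graph of positive minimum codegree. The \emph{colour} of a $(k-1)$-set is the tight component that contains the edges through it. A smaller set \emph{sees} the colours of the $(k-1)$-sets containing it. Let $\mathcal J$ be the graph on the $(k-1)$-sets in which two sets are joined if they share $k-2$ vertices. Both $\mathcal J$ and each of its colour classes are connected.

\subsection{Two components}
We use the following result of Mycroft (see~\cite[Section 2]{GHM}): a $3$-graph on $m$ vertices with minimum codegree at least $\lfloor m/3\rfloor$ has at most two tight components.

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $\mathcal T$ be the graph on the colours in which two colours are joined if some $(k-2)$-set sees both. It is connected. Applying Mycroft's result to links, and using that the sets containing a given $(k-3)$-set are connected in $\mathcal J$, we find that
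\begin{equation}\label{eq:local}
\text{every $(k-3)$-set sees either one colour, or two colours that are joined in $\mathcal T$.}
\end{equation}

\begin{claim}
The graph $\mathcal T$ is a tree.
\end{claim}

\begin{proof}
Fix an edge $cc'$ of $\mathcal T$, and mark the edges of $\mathcal J$ that join a set of colour $c$ to a set of colour $c'$. A cycle of $\mathcal T$ through $cc'$ would give a closed walk in $\mathcal J$ with exactly one marked step, since colour classes are connected. So it suffices to show that every closed walk has an even number of marked steps. By~\eqref{eq:local}, this holds when all sets of the walk contain a common $(k-3)$-set.

Identify $V(G)$ with $[m]$. In a nontrivial closed walk, let $S$ be a set with the largest sum of elements. Its neighbours on the walk are $S'=S-a+b$ and $S''=S-a'+b'$, where $b<a$ and $b'<a'$. If $a=a'$ or $b=b'$, then $S'$ and $S''$ are equal or joined, and we omit this visit to $S$. Otherwise we replace it by a visit to $S-a-a'+b+b'$, which has a smaller sum. All sets involved contain $S\setminus\{a,a'\}$, so the parity of the number of marked steps does not change. Repeating this reduces the walk to a single set.
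\end{proof}

Call $U\subseteq V(G)$ \emph{large} if $|U|\ge(1-\gamma)m$. Let $\pi$ be an ordering of a large set $U$. For $i\in[k]$, let $A_i(\pi)$ consist of the first $\lfloor(i-1)|U|/k\rfloor+k$ vertices. A $(k-1)$-set is \emph{$\pi$-early} if it can be written as $\{v_1,\dots,v_{k-1}\}$ with $v_i\in A_i(\pi)$. Replacing a vertex by an earlier one preserves this property, so the $\pi$-early sets are connected in $\mathcal J$. Their colours therefore form a subtree $\mathcal T_\pi$ of $\mathcal T$.

\begin{claim}\label{clm:hit}
If $\{C,C'\}$ meets $\mathcal T_\pi$ for every ordering $\pi$ of $U$, then $(C\cup C')[U]$ has a fractional matching of size at least $|U|/k-k-1$.
\end{claim}

\begin{proof}
We use an ordering argument of Keevash and Mycroft~\cite{KM}. Let $g$ be a fractional cover of $(C\cup C')[U]$, and let $\pi$ order $U$ by increasing $g$. Take a $\pi$-early set $\{v_1,\dots,v_{k-1}\}$ of colour $C$ or $C'$. It has more than $m/3\ge|U|/k$ neighbours in $U$, and so has a neighbour $v_k\in A_k(\pi)$. For each $i\in[k]$, the vertices with positions in $((i-1)|U|/k+k,\,i|U|/k]$ have weight at least $g(v_i)$. Since $\sum_ig(v_i)\ge1$, the total weight of $g$ is at least $|U|/k-k-1$.
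\end{proof}

\begin{claim}\label{clm:dist}
Let $\pi,\pi'$ be orderings of large sets $U,U'$. The distance between $\mathcal T_\pi$ and $\mathcal T_{\pi'}$ is at most $2$, and it is at most $1$ if $U=U'$.
\end{claim}

\begin{proof}
Suppose that $U=U'$. For $3\le i\le k-1$, the sizes of $A_i(\pi)$ and $A_{k+2-i}(\pi')$ add up to at least $|U|+2k-2$. So we can choose distinct $r_i\in A_i(\pi)\cap A_{k+2-i}(\pi')$. These $k-3$ vertices extend to a $\pi$-early set by two of the first $k$ vertices of $\pi$, and likewise to a $\pi'$-early set. Now apply~\eqref{eq:local}.

In general, for $4\le i\le k-1$ the sizes of $A_i(\pi)$ and $A_{k+3-i}(\pi')$ add up to at least $(1+1/k)(1-\gamma)m\ge m+k$. In the same way we obtain a $\pi$-early set $S$ and a $\pi'$-early set $S'$ with $|S\setminus S'|\le3$. Some $(k-1)$-set shares at least $k-3$ vertices with each of $S$ and $S'$, and we apply~\eqref{eq:local} twice.
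\end{proof}

Enlarge each $\mathcal T_\pi$ by its neighbours in $\mathcal T$. By Claim~\ref{clm:dist} the enlarged subtrees intersect pairwise, so by the Helly property of subtrees they have a common vertex $c$. Now fix a large set $U$. If $\pi$ orders $U$ and $c\notin\mathcal T_\pi$, then $\mathcal T_\pi$ lies in one component of $\mathcal T-c$ and contains the neighbour of $c$ in that component. Subtrees in different components of $\mathcal T-c$ have distance at least $2$. So by Claim~\ref{clm:dist} this neighbour is the same for all such $\pi$. Hence, for every large $U$, the colour $c$ and at most one of its neighbours satisfy the hypothesis of Claim~\ref{clm:hit}.

If some $(k-2)$-set sees only $c$, take $C=c$. Otherwise, by~\eqref{eq:local}, each $(k-2)$-set that sees $c$ sees exactly one other colour, its \emph{partner}. Two $(k-2)$-subsets of a set of colour $c$ share $k-3$ vertices, so they have the same partner. As the colour class is connected, all partners equal one colour $c'$. Thus $c'$ is the only neighbour of $c$, and (ii) holds with $C=c'$ and $C'=c$.

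It remains to check (i) for $c'$. Take a $(k-3)$-set $Q$ that sees $c$, and give each pair outside $Q$ the colour of its union with $Q$, which is $c$ or $c'$. Each pair lies in at least $(1/3+\alpha)m$ monochromatic triangles, so there are at least $(1/3+\alpha)m^3/6-O(m^2)$ such triangles. Suppose that every vertex outside $Q$ meets both colours. Then both of its colour degrees exceed $m/3$, and their product is at least $2m^2/9-O(m)$. As in Goodman's formula~\cite{Goodman}, the number of other triangles is half the sum of these products, hence at least $m^3/9-O(m^2)$. In total we have at least $(1+\alpha)m^3/6-O(m^2)$ triangles, which is impossible. So some set $Q\cup\{v\}$ sees only one colour, and this colour must be $c'$.
\end{proof}

\subsection{Few components}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
For $f\colon V(G)\to\mathbb R$, write $\bar f$ for its mean; inequalities between functions are pointwise. A \emph{load} on a family of components is a nonnegative linear combination of the indicator functions of their edges. We must show that the constant function $1$ is a load on few components. The link graph of a $(k-2)$-set has minimum degree at least $m/\tau$, so each $(k-2)$-set sees at most $\tau$ colours.

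\begin{claim}\label{clm:pack}
Let $0\le s\le k^{30}\bar s$ with $\bar s>0$. Then some component carries a load $p=p'+p''$ with
\[
0\le p'\le s,\qquad \overline{p'}=\frac{k-1}{k}\,\bar p=\frac{\bar s}{2\tau},\qquad 0\le p''\le\frac\tau k\,\bar p.
\]
\end{claim}

\begin{proof}
For a colour $C$, let $\nu_C$ be the largest mean of a function $p'=\sum_Sy_S1_S\le s$, where $y_S\ge0$ and $S$ ranges over the $(k-1)$-sets of colour $C$. By duality, $\nu_C=\overline{g_Cs}$ for some $g_C\ge0$ whose sum on each such $S$ is at least $k-1$. Choose $v_1,\dots,v_{k-1}$ independently with probabilities proportional to $s$. With probability at least $1/2$ they are distinct. In that case let $Z=g_C(v_{k-1})$, where $C$ is their colour, and otherwise let $Z=0$. By symmetry, $\mathbb EZ\ge1/2$. Given $v_1,\dots,v_{k-2}$, there are at most $\tau$ possibilities for $C$, so $\mathbb EZ\le\tau\max_C\nu_C/\bar s$. Hence some $\nu_C$ is at least $\bar s/(2\tau)$, and scaling gives $p'$. Divide each weight $y_S$ equally among the edges through $S$ to obtain $p$. Then $p-p'\le(\tau/m)\sum_Sy_S=\tau\bar p/k$.
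\end{proof}

\noindent\textbf{Correcting small errors.}
Let $\mathcal C_0$ be the set of colours seen by one fixed $(k-2)$-set. Every vertex $u$ lies in an edge of some member of $\mathcal C_0$. Replace the other $k-1$ vertices of this edge one at a time, each by a uniformly random neighbour of the rest of the current edge. Let $S_u$ be the resulting random $(k-1)$-set, and let $u'$ be a uniformly random vertex of $N(S_u)$. Both $S_u\cup\{u\}$ and $S_u\cup\{u'\}$ lie in the component in which we started. Define linear maps $A$ and $B$ by
\[
Af(v)=\sum_uf(u)\,\mathbb P(v\in S_u),\qquad Bf(v)=\sum_uf(u)\,\mathbb P(u'=v).
\]
If $f\ge0$, then $f+Af$ and $Bf+Af$ are loads on $\mathcal C_0$. Each random choice is made from at least $m/\tau$ vertices, so $|Af|\le(k-1)\tau\overline{|f|}$ and $|Bf|\le\tau\overline{|f|}$ for all $f$.

The squares of the entries of $B$ sum to at most $\tau$, so at most $4\tau$ singular values of $B$ exceed $1/2$. Write $B=B_1+B_2$, where $B_1$ has rank at most $4\tau$ and $B_2$ has operator norm at most $1/2$. The subspace $\mathcal L=\ker\bigl(B_1(\mathrm{Id}-B_2)^{-1}\bigr)$ has codimension at most $4\tau$. For $g\in\mathcal L$, the function $f=(\mathrm{Id}-B_2)^{-1}g$ satisfies $f-Bf=g$ and $\|f\|_2\le2\|g\|_2$. Hence $\|f\|_\infty\le\|g\|_\infty+\tau\overline{|f|}\le2k\|g\|_\infty$. Put $a=1+B1+2A1$, so that $0\le a\le2k^2$. Since
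\[
a+g=\bigl((1+f)+A(1+f)\bigr)+\bigl(B(1-f)+A(1-f)\bigr),
\]
we conclude that
\begin{equation}\label{eq:box}
a+g\text{ is a load on $\mathcal C_0$ whenever $g\in\mathcal L$ and $\|g\|_\infty\le1/(2k)$.}
\end{equation}

\noindent\textbf{Greedy packing.}
Put $\kappa=(k-\tau)/(2k)$, so that $1/(4k)\le\kappa<1/2$ and $\tau/k=1-2\kappa$. Call a function $\sigma$ with $\bar\sigma>0$ \emph{safe} if $\sigma\ge(1-\kappa)\bar\sigma$. Its \emph{surplus} is $s=\sigma-(1-\kappa)\bar\sigma$, which has mean $\kappa\bar\sigma$. Start with the safe function $\sigma=1-k^{-6}a$. While $\bar\sigma>k^{-20}$, apply Claim~\ref{clm:pack} to the surplus and subtract $p$ from $\sigma$. The result is safe, because
\[
\sigma-p\ge(1-\kappa)\bar\sigma-(1-2\kappa)\bar p\ge(1-\kappa)(\bar\sigma-\bar p).
\]
Each step removes a proportion between $\kappa/(2\tau)$ and $1/2$ of the mean. So we stop after $O(\kappa^{-1}\tau\log k)$ steps, with $k^{-20}/2\le\bar\sigma\le k^{-20}$.

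We continue in \emph{rounds}. In a round, let $s$ be the surplus of the current $\sigma$. Repeatedly apply Claim~\ref{clm:pack} to what remains of $s$, subtracting $p'$ each time, until the remainder $s'$ has mean at most $k^{-5}\bar s$. This takes $O(\tau\log k)$ steps. Let $q$ be the sum of the resulting loads $p$ and the load $s'+As'$. Then $\kappa\bar\sigma=\bar s\le\bar q\le(3/2+k^{-4})\bar s\le4\bar\sigma/5$, and
\[
0\le q-s\le(1-2\kappa)\bar q+k^{-3}\bar s\le(1-\kappa)\bar q.
\]
So $\sigma-q=(1-\kappa)\bar\sigma-(q-s)$ is safe and is everywhere at most five times its mean. We replace $\sigma$ by $\sigma-q$.

Up to the end of the first round, Claim~\ref{clm:pack} is applied to functions that are at most $1$ and have mean at least $k^{-30}$, so its hypothesis holds. In all later rounds $s\le5\bar\sigma\le20k\bar s$, so the hypothesis holds again. Moreover, each load $p$ in a later round has $\bar p\ge k^{-6}\bar s/2$, and therefore $p\le(40k^7+1)\bar p\le k^{11}\bar p$.

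\medskip\noindent\textbf{Replacing the later rounds.}
Let $\sigma_1$ be the function left after the first round. If the rounds are continued forever, then $\sigma\to0$. Summing the loads gives
\[
\sigma_1=q_0+\sum_Cp_C,
\]
where $q_0$ is a load on $\mathcal C_0$ and $p_C$ is a load on the component $C$ with $p_C\le k^{11}\overline{p_C}$. Apply Carath\'eodory's theorem for cones in $(\mathbb R^{V(G)}/\mathcal L)\times\mathbb R$, with the mean as the last coordinate. We obtain a nonnegative combination $p^*$ of at most $4\tau+1$ of the $p_C$ that has the same mean as $\sum_Cp_C$ and satisfies $g:=\sum_Cp_C-p^*\in\mathcal L$. Both $\sum_Cp_C$ and $p^*$ lie between $0$ and $k^{11}\overline{\sigma_1}\le k^{-9}$. By~\eqref{eq:box}, $k^{-6}a+g$ is a load on $\mathcal C_0$. Finally, $1$ is the sum of $k^{-6}a+g$, $q_0$, $p^*$ and the loads subtracted up to the end of the first round. Together these use $O(\kappa^{-1}\tau\log k)$ components.
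\end{proof}

\section{Connection}\label{sec:conn}

\begin{proof}[Proof of Lemma~\ref{lem:conn}]
Fix $\theta>0$. We claim that, for some $\xi>0$, the adjacency graph on $D_i$ satisfies the hypothesis of Proposition~\ref{prop:walk} with $N=n^k$. Otherwise, on a subsequence, $D_i$ has a partition into dense sets $D',D''$ with $o(n^{2k})$ adjacent pairs between them. As $D_i$ is closed,~\eqref{eq:max} gives a further subsequence with $\Omega(n^{k+1})$ switches between $D'$ and $D''$, all in the same coordinate. View each as a $(k+1)$-tuple by listing its member in $D'$ and then the new entry of its member in $D''$. These tuples contain $\Omega(n^{2k+2})$ $2$-boxes. Each box gives an adjacent pair in $D'\times D''$, and each pair arises from $O(n^2)$ boxes. This is a contradiction.

So $e$ and $f$ are joined by at least $cn^{k\ell}$ walks with $\ell$ inner edges, for some $1\le\ell\le\ell_0$. Only $o(n^{k\ell})$ of them repeat a vertex of $H$ or have an inner edge in $E_0$, and at most $k\ell\zeta n^{k\ell}$ have an inner edge that meets $Z$. Taking $\zeta$ small proves (i).

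By (i), each pair $e,f$ is joined by $\Omega(n)$ such chains with pairwise disjoint interiors. Put each vertex into $W$ independently with probability $1/\log n$. By Chernoff's inequality, with probability $1-o(1)$ we have $|W|\le2n/\log n$, and every pair has at least $\sqrt n$ of these interiors inside $W$. This holds for each fixed $\theta$. So it holds simultaneously for $\theta=1,1/2,\dots,1/r_n$ if $r_n\to\infty$ slowly enough, and (ii) follows.
\end{proof}

\section{Path cover}\label{sec:cover}

We use the weak regularity lemma (see~\cite{Chung}) in the following standard form. Given $\e'>0$ and a bounded number of subsets of $U^k$, all but $\e'n$ vertices of $U$ can be partitioned into a bounded number, at least $1/\e'$, of clusters of equal size, so that all but an $\e'$-proportion of the $k$-tuples of distinct clusters are \emph{regular}. This means that the density of each given subset changes by at most $\e'$ when the clusters are replaced by subsets of relative size at least $\e'$.

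\begin{proof}[Proof of Lemma~\ref{lem:cover}]
For (i), let $\xi$ be the constant from the definition of $\e$-covering, and choose $\theta,\e'\ll\xi,\e,1/s$. Let $F_j'$ be the set of $\theta$-good members of $F_j$ inside $U$, and apply the weak regularity lemma to $F_1',\dots,F_s'$. Call $(j,T)$ \emph{useful} if $T$ is a regular tuple of distinct clusters on which $F_j'$ has density at least $2\e'$. All but $\xi n^k$ of the underlying edges in $U$ have an ordering that belongs to $F_j'$ and lies on $T$, for some useful $(j,T)$. These edges carry a fractional matching of size at least $(|U|-\e n)/k$. Assign each edge to one such pair, and let $y(j,T)$ be the total weight assigned to $(j,T)$. For each cluster, the sum of $y(j,T)$ over all pairs that involve it is at most its size.

For each useful pair in turn, we choose disjoint chains in $F_j'$ on $T$ with $\lfloor(1-\e/2)y(j,T)\rfloor$ edges in total. At every moment at least an $\e/2$-proportion of each cluster is unused. By regularity, the members of $F_j'$ on the unused vertices of $T$ are dense, so by~\ref{C2} they contain a chain with $\Omega(n)$ edges, which we may shorten. Thus $O(1)$ chains suffice. They cover at least $(1-\e/2)(|U|-\e n)-O(1)\ge|U|-2\e n$ vertices.

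For (ii), put $\xi=\beta/(3m^k)$. Suppose that, after the deletion of at most $\xi n^k$ edges, $F[U]$ has a fractional cover $g$ of total weight less than $(|U|-\e n)/k$. The function $h$ that equals $kg-1$ on $U$ and $0$ elsewhere has mean less than $-\e$ on $V$. By Chebyshev's inequality, its sum over the sample is less than $-\e m/2$ with probability at least $1-\beta/3$. The sample contains a deleted edge with probability at most $\beta/3$, and a repeated vertex with probability $o(1)$. So with probability greater than $1-\beta$, the restriction of $g$ is a fractional cover of $F[U']$ of total weight less than $(|U'|-\e m/2)/k$. This contradicts the hypothesis.
\end{proof}

\section{The extremal case}\label{sec:ext}

We use a theorem of Daykin and H\"aggkvist~\cite{DH}: a $k$-partite $k$-graph with parts of size $N$ in which every vertex lies in at least $(1-1/k)N^{k-1}$ edges has a perfect matching.

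\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Choose $\e_1\ll\e_2\ll\dots\ll\e_{k-1}\ll1/k$. In this proof the constants implied by $O(\cdot)$ depend only on $k$. Let $B_0$ be the given set. By the codegree condition, all but $o(n^k)$ of the $k$-sets with exactly one vertex outside $B_0$ are edges. Let $A$ be the set of vertices that form an edge with at least $\e_1n^{k-1}/2$ of the $(k-1)$-subsets of $B_0$, and put $B=V\setminus A$. Then $B$ differs from $B_0$ in $o(n)$ vertices, so $H[B]$ has $o(n^k)$ edges and $q:=n-k|A|=o(n)$. Call a $k$-set \emph{missing} if it has exactly one vertex in $A$ and is not an edge. There are $o(n^k)$ missing sets.

For $1\le j\le k-1$, call a $j$-subset of $B$ \emph{bad} if it lies in at least $\e_jn^{k-j}$ edges of $H[B]$. There are $o(n^j)$ bad $j$-sets, and no singleton is bad. Every $(k-1)$-set $S\subseteq B$ satisfies $|A\setminus N(S)|\le|N(S)\cap B|+o(n)$. So a $j$-subset of $B$ that is not bad lies in $O(\e_jn^{k-j})$ missing sets. Call a $(k-1)$-subset of $B$ \emph{clean} if it contains no bad set.

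Let $S,S'$ be disjoint clean sets, ordered arbitrarily, and choose $a,a'\in A$ and $Y\in B^{k-1}$ at random. Any $k$ consecutive entries of $SaYa'S'$ consist of a possibly empty subset of $S$ or $S'$ together with random vertices, exactly one of which is in $A$. So this sequence is a tight path with probability at least $1/2$. Thus clean ends can be joined in this way while avoiding any $o(n)$ vertices.

\begin{claim}
If $q>0$, then $H[B]$ has $q$ disjoint edges, each containing two clean sets.
\end{claim}

\begin{proof}
Otherwise a maximal family of such edges covers a set $Z$ of at most $kq=o(n)$ vertices. Suppose that $B\setminus Z$ contains a bad set, and take a minimal one $J$, of size $j\ge2$. We count the $k$-sets through $J$ that contain a bad set $J'\not\supseteq J$. There are $o(n^{k-j})$ with $J'\cap J=\emptyset$. If $|J'\cap J|=h\ge1$, then $h<j$ and $J'\cap J$ is not bad, so $h':=|J'|>h$. An $h$-set that is not bad lies in $O(\e_h/\e_{h'})n^{h'-h}$ bad $h'$-sets. So this case gives $O(\e_h/\e_{h+1})n^{k-j}$ $k$-sets. As $\e_h\ll\e_{h+1}\le\e_j$, the total is less than $\e_jn^{k-j}/2$. Hence some edge $e\supseteq J$ of $H[B]$ avoids $Z$ and has $e\setminus\{v\}$ clean for each $v\in J$. This contradicts maximality.

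So $B\setminus Z$ contains no bad set, and by maximality it contains no edge. But $\delta_{k-1}(H[B])\ge n/k-|A|=q/k$, and therefore
\[
\frac q{k^2}\binom{|B|}{k-1}\le|E(H[B])|\le|Z|\,\e_1n^{k-1}\le kq\,\e_1n^{k-1},
\]
which is false for small $\e_1$.
\end{proof}

If $q>0$, order each of these $q$ edges so that its first $k-1$ vertices and its last $k-1$ vertices are clean. Next, only $o(n)$ vertices $v\in A$ lie in more than $\e_1n^{k-1}$ missing sets. Each such $v$ forms an edge with a dense family of clean sets of unused vertices. A $2$-box of their orderings gives a tight path $SvS'$ with $S$ and $S'$ clean. Choose all these short paths disjointly, and join them as above into one path $P_1$ on $o(n)$ vertices.

For $T\subseteq V$ put $\phi(T)=|T|-k|T\cap A|$, so that $\phi(V)=q$. The vertices of $A$ divide $P_1$ into blocks of $k-1$ vertices, except for $\max\{q,0\}$ blocks of $k$ vertices. So $\phi(V(P_1))=\max\{q,0\}+O(1)$. If $q<0$, apply~\ref{C2} to the edges with at least $k-1$ vertices in $A$, on which $\phi$ is negative. This gives a path $P_2$ on $o(n)$ vertices, disjoint from $P_1$, with $\phi(V(P_2))=q+O(1)$. After removing $O(1)$ further vertices as one-vertex paths, we can split the remaining vertices into sets $V_1\subseteq A$ and $V_2,\dots,V_k\subseteq B$ of equal size $N=(1/k-o(1))n$. Each of these vertices lies in $O(\e_1N^{k-1})$ missing sets.

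Call the members of $V_1\times\dots\times V_k$ \emph{transversals}, and call one \emph{nice} if it is an edge adjacent to at least $0.9N^k$ transversals. A random transversal through a fixed vertex is adjacent to an independent random transversal with probability $1-O(\e_1)$. So every vertex lies in only $O(\e_1N^{k-1})$ transversals that are not nice. Partition $V_1\cup\dots\cup V_k$ uniformly at random into $N$ transversals. By the inequalities of Markov and Azuma, there is an outcome in which at most $N/10$ members are not nice, and every nice transversal is adjacent to at least $0.8N$ members. Choose $\lceil N/10\rceil$ members, including all those that are not nice. By the theorem of Daykin and H\"aggkvist, their union can be partitioned again into nice transversals. In the new partition every member is adjacent to more than $N/2$ others. Dirac's theorem arranges them in a single chain, and~\ref{C1} gives one tight path through all remaining vertices.
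\end{proof}

\end{document}
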